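# Off-Diagonal Long-Range Order in the Jain–Khare Model of Arbitrary Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles on a circle, each coupled to $r$ neighbours on either side by inverse-square two-body and three-body potentials. The range $r=1$ gives the Jain–Khare model and the full range gives the Sutherland model. For every fixed $r$ and every real coupling $\beta>0$ we prove that the bosonic ground state has off-diagonal long-range order. The condensate fraction is asymptotic to $A_\beta(e/r)^{\beta/2}$, with an explicit constant. More generally, we obtain the long-distance form of the one-particle density matrix uniformly in $N$ and $r$. We also prove, for every range, that fermions have no off-diagonal long-range order and that diagonal long-range order is absent.

PACS Nos. 05.30.-d, 03.75.Hh, 03.65.Ge, 05.40.-a

Inverse-square models owe much of their interest to the fact that the squared ground state is the eigenvalue density of a random matrix ensemble [1]. Jain and Khare [2] carried this correspondence over to the short-range Dyson model, in which only adjacent levels repel, and used it to exclude long-range order. Their preprint also argued that off-diagonal long-range order (ODLRO) is absent. Auberson, Jain and Khare [3] then showed, by a calculation for integer couplings, that the symmetrized bosonic ground state does possess ODLRO.

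The Sutherland model behaves differently, for its density matrix decays as $x^{-\beta/2}$. The study of this decay goes back to Lenard [4] at $\beta=1$. For general $\beta$ the amplitude was obtained by the replica method [5], and the corresponding Fisher–Hartwig formula, conjectured in [6], was recently proved [7].

Between the two lie the truncated models of Pittman, Beau, Olshanii and del Campo [8], in which each particle sees $r$ neighbours on either side (see also [9]). Their ground states correspond to the finite-range Coulomb gases of [10]. Numerical results for five trapped particles showed that coherence weakens as $r$ grows [8]. Tummuru, Jain and Khare [11] constructed the models on a circle and asked whether they have ODLRO.

In this letter we answer that question for all $r$ and all real $\beta>0$, and we find the exact law by which the condensate disappears as the range grows. Only the ground state is considered. Our main tool is convexity, which has been used before for the full-range logarithmic gas [12].

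Let the circle have length $N\ge 2r+1$, so that the density is one, and put

$$d_L(x)=\frac L\pi\Big|\sin\frac{\pi x}L\Big|,\qquad f_L(x)=\frac\pi L\cot\frac{\pi x}L,\qquad \kappa_L(x)=\frac1{d_L(x)^2}=\sum_{j\in\mathbb Z}\frac1{(x+jL)^2}.$$

With the particles labelled in cyclic order and $\hbar=m=1$, the Hamiltonian of [11] is, up to a constant,

$$H=-\frac12\sum_i\partial_i^2+\beta(\beta-1)\sum_i\sum_{m=1}^r\kappa_N(x_{i+m}-x_i)+\beta^2\sum_i\sum_{\substack{-r\le m<m'\le r\\ mm'\neq0}}f_N(x_i-x_{i+m})f_N(x_i-x_{i+m'}).\tag{1}$$

Its ground state is

$$\Psi=\prod_{i=1}^N\prod_{m=1}^r d_N(x_{i+m}-x_i)^\beta .\tag{2}$$

Indeed $H-\pi^2\beta^2r/N=\frac12\sum_i Q_i^\dagger Q_i$ with $Q_i=\partial_i-\partial_i\log\Psi$, and this form fixes the boundary condition at collisions. For bosons we extend $\Psi$ symmetrically, and the density matrix is

$$\rho(x)=\frac N{\|\Psi\|^2}\int\Psi(0,x_2,\dots,x_N)\,\Psi(x,x_2,\dots,x_N)\,dx_2\cdots dx_N .\tag{3}$$

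The antisymmetric extension ($N$ odd) defines $\rho^F$. We write $R_2$ for the two-point correlation function. By symmetry it suffices to take $0\le x\le N/2$.

We shall prove three statements, for every $\beta>0$.

(a) For each fixed $r$ there is a number $n_0(r)>0$ such that

$$\rho(x)\to n_0(r)\qquad\text{as }x\to\infty,\text{ uniformly in }N\ge2x.\tag{4}$$

(b) Let $\xi=\min(x,r)$. As $\xi\to\infty$, uniformly in $N$, $r$ and $x$,

$$\rho(x)=\big(A_\beta+o(1)\big)\,\mathcal G(x),\qquad \mathcal G(x)=\left[\frac{e^{\xi f_N(r)}}{d_N(\xi)}\right]^{\beta/2},\tag{5}$$

where

$$A_\beta=\frac{\Gamma(1+\beta)}{(2\pi\beta)^{\beta/2}}\exp\int_0^\infty\frac{ds}s\left[\frac{2\tanh(\beta s/4)}{e^s-1}-\frac\beta2e^{-s}\right].\tag{6}$$

Together, (4) and (5) give

$$n_0(r)\sim A_\beta\Big(\frac er\Big)^{\beta/2}\qquad(r\to\infty).\tag{7}$$

(c) As $x\to\infty$, uniformly in $N$ and $r$,

$$R_2(x)\to1,\qquad \rho^F(x)/\rho(x)\to0.\tag{8}$$

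In the thermodynamic limit, (5) says that $\rho(x)\simeq A_\beta x^{-\beta/2}e^{\beta x/2r}$ for $1\ll x\le r$, and that the decay stops at $x=r$. For $N=2r+1$ it reduces to the known Sutherland form $A_\beta d_N(x)^{-\beta/2}$. For example, $A_2=1/4$, in agreement with the exact expression $\mathrm{Si}(2\pi x)/2\pi x$ at $\beta=2$ [1,5]. At this coupling $n_0(r)\sim e/4r$.

It is enough to argue along sequences of parameters in which $r$ is either constant or tends to infinity. We call its limit $r_*$. The constants $c,C>0$ depend only on $\beta$, on $r_*$ and on the exponents of the norms involved. All estimates are meant far enough along the sequence.

Let us first examine the classical gas described by $\Psi^2$. Take $M\ge2r$ ordered particles on a ring of length $M\to\infty$, with one of them held fixed. Write $x_i=i+u_i$ and $g_i=x_{i+1}-x_i$. An *arc* $I=(i,i+m)$ has span $|I|=m$, length $g_I$ and strain $\delta_I=u_{i+m}-u_i$. It is a *bond* if $m\le r$.

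Let $Z_M$ be the integral of $\prod_{\rm bonds}d_M(g_I)^{2\beta}$, and let $\mu_M$ be the corresponding probability measure. The strains of a given span sum to zero, so $\mu_M\propto e^{-V_0}$, where

$$V_0=\sum_{\rm bonds}U_I^0(\delta_I),\qquad (U^0_I)''(\delta)=2\beta\kappa_M(|I|+\delta),\qquad U_I^0(0)=(U_I^0)'(0)=0.\tag{9}$$

Thus $\mu_M$ is log-concave, and $E\delta_I=0$ by cyclic symmetry. We put

$$\sigma_m=\|\delta_{(0,m)}\|_2,\qquad X_m=\delta_{(0,m)}/\sigma_m,\qquad\lambda_m=\sqrt{\log(1+m)},\qquad\bar m=\min(m,M-m).$$

We use the following standard facts [13,14].

- Marginals of log-concave densities are log-concave.
- A real log-concave variable $X$ with standard deviation $s$ has density at most $1/s$ and a mode within $\sqrt3s$ of its mean. It obeys $P(|X-EX|>zs)\le e^{1-z}$ and $\|X\|_p\le C\|X\|_1$.
- If such variables converge in law to a non-constant limit, the limit has a log-concave density. Their densities converge to it locally uniformly away from the endpoints of its support.
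- Under a density proportional to $e^{-V}$, with $V''>0$, the Brascamp–Lieb inequality holds:

$$\operatorname{Var}F\le E\big[\nabla F\cdot(V'')^{-1}\nabla F\big].\tag{10}$$

Since $d_M(g)/g$ is log-concave, the density of one spacing is $g^{2\beta}$ times a log-concave function. The set where it exceeds the gamma density of shape $1+2\beta$ and mean one is therefore an interval. As the two means agree, the expectation of any convex function of $g_i$ is at most its gamma expectation. By Jensen's inequality the same holds for $g_I/|I|$. Also $d_M(g_I)\ge\frac2\pi\min(g,g')$, for any spacing $g$ inside $I$ and any spacing $g'$ outside it. Hence

$$\|g_I\|_p\le C|I|,\qquad\|\log(g_I/|I|)\|_p\le C,\qquad\|1/d_M(g_I)\|_q\le C\qquad(p<\infty,\ q<1+2\beta).\tag{11}$$

Our first estimate is

$$\sigma_m^2\le C\big[\log(1+\min(m,r))+m/r\big].\tag{12}$$

To prove it, cut $\{0,\dots,m\}$ into consecutive groups, the first and last being single points. Require that neighbouring groups have comparable sizes and together contain at most $r+1$ points. If the sizes grow and shrink geometrically, the number of groups is bounded by the right side of (12).

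Now $u_m-u_0$ is a telescoping sum of differences of group averages. Each difference is the average of $\delta_I$ over the bonds joining two groups. So $u_m-u_0=\sum\theta_I\delta_I$, and each pair of neighbouring groups contributes $O(1)$ to $\sum\theta_I^2|I|^2$. By (10) and the Schwarz inequality the variance is at most $(2\beta)^{-1}\sum\theta_I^2Eg_I^2$. With (11), this proves (12).

In the other direction,

$$\sigma_n\to\infty\qquad\text{as }\bar n\to\infty.\tag{13}$$

The argument is of Mermin's type [15]. Fix $x_0=0$. For a smooth $M$-periodic function $\psi$ with $\psi(0)=0$, let

$$\partial_\psi=\sum_i\psi(x_i)\partial_i,\qquad S_\psi=-\sum_{i\ne0}\psi'(x_i)-2\beta\sum_{\rm bonds}f_M(g_I)\Delta_I\psi,$$

where $\Delta_I\psi$ is the increment of $\psi$ along $I$. Integration by parts gives $E\,\partial_\psi F=E\,S_\psi F$. Taking $F=S_\psi$ and using $ES_{\psi\psi'}=0$, we find

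$$ES_\psi^2=E\Big[\sum_{i\neq0}\psi'(x_i)^2+2\beta\sum_{\rm bonds}\kappa_M(g_I)(\Delta_I\psi)^2\Big].\tag{14}$$

Choose $\psi=1-a^{-\varepsilon}$, with $a=(1+d_M^2)^{1/2}$ and $0<\varepsilon<1$. Since $|a(y)-a(y')|\le d_M(y-y')$, the bracket in (14) is at most $C\sum_{i,j}D(a(x_i),a(x_j))^2$, where $D(a,b)=(a^{-\varepsilon}-b^{-\varepsilon})/(b-a)$. This function decreases in both arguments and is homogeneous of degree $-1-\varepsilon$.

By (12) and the exponential tails, $\max_{|i|\le M/2}(1+|i|)/a(x_i)$ has a bounded fourth moment. Therefore, summing over integers,

$$ES_\psi^2\le C\sum_{1\le a\le b}D(a,b)^2\le C\varepsilon^2\sum_{a\ge1}a^{-2\varepsilon}\sum_{b\ge a}\Big(\frac{\log(b/a)}{b-a}\Big)^2\le C\varepsilon .$$

But $E\psi(x_n)=E[S_\psi\delta_{(0,n)}]\le\sigma_n\|S_\psi\|_2$, and the left side tends to one. As $\varepsilon$ is arbitrary, (13) follows.

We can now treat the two-point function, in a form that will also serve for $\rho$. Let $M=N$ or $N-1$, and let $x\to\infty$. Suppose that $Y_n$, for $|n-x|\le x/2$, are log-concave variables with densities $p_n$, and that

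$$\|Y_n-n\|_2\le C\sigma_n,\qquad Eh\Big(\frac{Y_n-n}{\sigma_n}\Big)-Eh(X_n)\to0\tag{15}$$

uniformly in $n$, for each bounded Lipschitz function $h$. Put $\sigma=\sigma_{\lfloor x\rfloor}\le C\sqrt x$. Then, for large $T$,

$$\sum_np_n(x)\to1,\qquad\sum_n(-1)^np_n(x)\to0,\qquad\limsup\sum_{|n-x|>T\sigma}p_n(x)\le\frac C{T^2}.\tag{16}$$

Indeed, with $z=|n-x|$, the triangle inequality and (12) give $\sigma_n^2\le C(\sigma^2+z)$. For $z>T\sigma$, unimodality and Chebyshev's inequality then give $p_n(x)\le C(\sigma^2+z)/z^3$. This proves the last assertion.

Next pass to a subsequence on which $X_{\lfloor x\rfloor}$ converges in law. The limit has a density $p$, because the densities are bounded by one. For $z\le T\sigma$ we have $\|\delta_{(0,n)}-\delta_{(0,\lfloor x\rfloor)}\|_2=o(\sigma)$. So $(Y_n-n)/\sigma$ has the same limit, and its densities are bounded and converge to $p$. The first two sums, restricted to $z\le T\sigma$, are thus $\sigma^{-1}\sum(\pm1)^np((x-n)/\sigma)+o(1)$. By (13) they tend to $\int_{-T}^Tp$ and to $0$. Letting $T\to\infty$ proves (16).

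Now $R_2(x)=\sum_np_n(x)$ with $M=N$ and $Y_n=x_n-x_0$. Here (15) is trivial, and the tail bound above holds for all $n$. Hence $R_2(x)\to1$, and there is no diagonal long-range order.

We need one more property of the gas. There is a law $\Pi$ on sequences of positive spacings, depending only on $\beta$ and $r_*$, such that, as $\bar n\to\infty$,

$$E\big[F_0\,G_n\,h(X_n)\big]-\Pi(F)\,\Pi(G)\,Eh(X_n)\to0 .\tag{17}$$

Here $F$ and $G$ are smooth functions of finitely many positive spacings, either compactly supported or constant. The symbol $F_j$ denotes $F$ evaluated on the spacings seen from particle $j$.

For the proof, fix a large $K$. Take two independent rings, far along the sequence, with the same value of $\bar r=\min(r,K)$. Primes refer to the second ring. Let $\ell=x_K-x_0$, and put $s_I=g_I/\ell$ for arcs inside the window $(0,K)$. Exchange the variables $s$ and $s'$, keeping all else fixed. This is a volume-preserving involution. The relative entropy of the new law with respect to the old one is therefore the mean change of the total energy, which we now bound.

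Let $v^2=\log K+K/\bar r$. Then $\|\ell-K\|_p\le Cv$ and $(\bar r+v)v\le CK\lambda_K$. For $|I|\le\bar r$ we use the identity $Ks_I-|I|=\delta_I-s_I(\ell-K)$. It gives first $\|s_I\|_p\le C(\bar r+v)/K$, and then

$$\|s_I-|I|/K\|_p\le C\lambda_K/K.\tag{18}$$

Consider the bonds with one end strictly inside the window and the other outside it. There are at most $2\min(m,K)$ of span $m$. By (18), their new strains have $L^p$ norm at most $C\lambda_{K+m}$. Moreover,

$$0\le U_I^0\le C(\delta_I/m)^2\big[1+\log^+(m/d_M(g_I))\big].$$

The new spacings in the window are $g_i'\ell/\ell'$, so (11) controls the logarithm. These bonds thus cost at most $C\sum_m\min(m,K)m^{-2}\log^2(K+m)\le C\log^3K$.

For bonds inside the window, $U_I^0$ may be replaced by $2\beta[g_I/m-1-\log(g_I/m)]$, with mean error $o(1)$ as $M,M'\to\infty$. The changes in the logarithms cancel between the two rings. The linear terms change by $2\beta(s_I'-s_I)(\ell-\ell')/m$. The sum of $s_I$ over the bonds of span $m$ telescopes to $m$ minus $2(m-1)$ terms $s_{I'}$ of smaller span. By (18) the total mean change is at most $C\bar rv\lambda_K/K\le C\log K$. The relative entropy is therefore at most $C\log^3K$.

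Keeping only the bonds of span one in (10) gives

$$\operatorname{Var}\Phi\le\frac1{2\beta}E\sum_ig_i^2(\partial\Phi/\partial g_i)^2.$$

Let $\Sigma=\sum_jF_jG_{n+j}$, summed over the $K-O(1)$ values of $j$ for which $F_j$ involves only the window. For $\Phi=\Sigma$ the sum on the right is $O(K)$ pointwise. A Poincaré inequality implies exponential integrability of such functions [16], so $(\Sigma-E\Sigma)/\sqrt K$ has a bounded exponential moment. By the entropy inequality, the exchange alters $E\Sigma$ by $O(\sqrt K\log^3K)$.

Before the exchange, $E\Sigma/K=E[F_0G_n]+O(1/K)$. Afterwards $F_j$ is evaluated on the spacings $g'\ell/\ell'$, while $G_{n+j}$ is unchanged. Since $\ell/\ell'\to1$ in probability as $K\to\infty$, we conclude that $E[F_0G_n]-E'F\,EG\to0$. The choice $G=1$ shows that $EF$ converges to a limit independent of the sequence. Tightness follows from (11), and this defines $\Pi$.

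Finally, shifting the labels by $j\le K$ changes $X_n$ by $o(1)$ in $L^2$, by (13). We may therefore replace $F_0G_n$ in (17) by $\Sigma/K$, whose variance is $O(1/K)$. Letting $K\to\infty$ proves (17).

We now turn to the density matrix. Place impurities of charges $t_a$ in prescribed spacings of a ring of $M$ particles, and give the ring the length $L=M+\sum_at_a$. We allow one impurity of charge $\frac12$ or $1$, or two of charge $\frac12$.

Join each impurity to the $m$-th particle on either side, for $m\le r$. We call these new bonds *spokes* of span $m$. Spans of the old bonds still count particles only. The weight of a configuration is $\prod d_L(g_I)^{w_I}$, where

- $w_I=2\beta t_a$ for a spoke of impurity $a$;
- $w_I=2\beta$ for an old bond of span less than $r$;
- $w_I=2\beta(1-\tau_I)$ for an old bond of span $r$, where $\tau_I$ denotes the impurity charge covered by $I$.

Let $Z$ be the integral of this weight with one point held fixed, and let $\nu$ be the normalized measure. It is again log-concave.

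For one unit charge, $\nu=\mu_{M+1}$. For two half charges and $M=N-1$, the weight is the integrand of (3). In this case let $n$ be the number of particles from the first impurity to the second. Write $Z^{(n)}$ for $Z$, and let $p_n$ be the density of the distance $Y_n$ between the impurities. Then

$$\rho(x)=\sum_n\Omega_np_n(x),\qquad\rho^F(x)=\sum_n(-1)^n\Omega_np_n(x),\qquad\Omega_n=Z^{(n)}/Z_N.\tag{19}$$

Whenever there are two impurities, we assume from now on that $\bar n\to\infty$.

Cut the ring into cells, of length $1$ for each particle and $t_a$ for each impurity. The *crystal* is the configuration with every point at the centre of its cell. Let $P$ be its weight and put $\hat Z=Z/P$, with the same indices as on $Z$.

For two impurities, the two wave functions in (3) are equal on the crystal, by reflection symmetry. So $P^{(n)}$ is $\Psi^2$ on the $N$-particle lattice with particles $1,\dots,n$ displaced by $-\frac14$ and particles $n+1,\dots,N-1$ by $+\frac14$.

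Among the bonds of span $m$, there are $2\min(m,\bar n)+O(1)$ with strain $\pm\frac12$ and two with strain $\pm\frac14$. Their total energy is $\frac\beta2\min(m,\bar n)\kappa_N(m)+O(m^{-2})$, and the remainder converges for each fixed $m$. Comparison with integrals gives, for $\xi=\min(\bar n,r)\to\infty$,

$$\sum_{m\le r}\min(m,\bar n)\kappa_N(m)=\log d_N(\xi)-\xi f_N(r)+1+\gamma_{\rm Euler}+o(1).$$

Hence there is a constant $\Lambda>0$, depending only on $\beta$ and $r_*$, such that

$$P^{(n)}/P_N=\Lambda+o(1)\quad(r_*<\infty),\qquad P^{(n)}/P_N=(\Lambda+o(1))\,\mathcal G(\bar n)\quad(r_*=\infty).\tag{20}$$

The main step is to show that fluctuations about the crystal contribute only a constant factor for each impurity:

$$\hat Z/\hat Z_M\to\prod_az(t_a),\qquad0<z(t)<\infty .\tag{21}$$

Here $z(t)$ depends only on $t$, $\beta$ and $r_*$. For a single half charge we need and prove (21) only when $r_*=\infty$.

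Measure the displacements $u$ and strains $\delta_I$ from the crystal, and let $\ell_I$ be the crystal lengths. Then $\nu=e^{-V}/\hat Z$, with

$$V=\sum_IU_I(\delta_I)-\sum_Iw_If_L(\ell_I)\delta_I,\qquad U_I''(\delta)=w_I\kappa_L(\ell_I+\delta),\qquad U_I(0)=U_I'(0)=0.\tag{22}$$

We claim that the crystal is nearly in equilibrium:

$$\sum_Iw_If_L(\ell_I)\delta_I=\sum_{\rm spokes}b_I\delta_I,\qquad|b_I|\le C|I|^{-2}.\tag{23}$$

Moreover, at fixed span $b_I$ has a limit depending only on that span, $t_a$, $\beta$ and $r_*$.

To see this, let $\phi_j^\pm$ be the sum of $w_If_L(\ell_I)$ over the bonds leaving particle $j$ to the right or left, minus $2\beta\sum_{m\le r}f_L(m)$. The coefficient of $u_j$ in (23) is $\phi_j^--\phi_j^+$. If no spoke leaves $j$ on the given side, $\phi_j^\pm=0$.

Otherwise, let $m$ be the span of the shortest such spoke. Both sums in $\phi_j^\pm$ are midpoint rules for $2\beta\int_{1/2}^{r+1/2}f_L$, apart from an error $O(r^{-2})$ in the last cell. They agree up to the first impurity, and a cell at distance $s$ has error $O(s^{-3})$. So $\phi_j^\pm=O(m^{-2})$, and it converges at fixed $m$.

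Now express $u_j$ through the strain of that spoke and the displacement of its impurity. What remains of the left side of (23) is a translation-invariant linear form in the impurity displacements. It vanishes for one impurity, and equals $\Theta\,(u_{a'}-u_a)$ for two.

If $\bar n\ge r$, each impurity has the same terms as an isolated one, so $\Theta=0$. If $\bar n<r$, the second impurity changes the terms of span $m$ by $O((m+\bar n)^{-2})$, so $\Theta=O(1/\bar n)$. In this case write $u_{a'}-u_a$ as a sum of two spoke strains, averaged over the $\bar n$ intervening particles. This adds $O(\bar n^{-2})$ to coefficients of span at most $\bar n$, and proves (23).

We next compare $V$ and $V_0$ at the same particle displacements. Write $V_0-V=\sum_IR_I(\delta_I)$, where $R_I=U_I^0-U_I$ for old bonds and $R_I=b_I\delta-U_I$ for spokes. The series for $\kappa$ gives

$$|\kappa_M(g)-\kappa_L(g+\tau_I)|\le2\tau_Ig^{-3}+CM^{-3}\qquad(0<g\le3M/4).$$

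Call an old bond *plain* if $\tau_I=0$, and *covering* otherwise. Then $R_I(0)=0$ and

$$|R_I'(\delta)|\le C\alpha_I(1+|\delta|),\qquad\alpha_I=\begin{cases}|I|^{-2}&\text{spokes, and covering bonds of span }r,\\|I|^{-3}&\text{other covering bonds},\\M^{-3}&\text{plain bonds}.\end{cases}\tag{24}$$

This holds for $|\delta|\le M/4$ on plain bonds, and for $|\delta|\le|I|/4$ on the others.

These bounds allow us to insert the impurities by a local operation. Fix a large $k$. Around the spacing $g_a$ that is to receive impurity $a$, take a block of $2k$ particles, $k$ on each side, and let $\ell_a$ be its length. The map $\mathcal T$ multiplies the spacings of the block by $1+t_a/\ell_a$ and puts the impurity at a fraction $s_a$ of its spacing.

This map is injective, and its image consists of the configurations in which each block is longer than $t_a$. Its Jacobian is $J=\prod_ag_a(1+t_a/\ell_a)^{2k-1}$. It changes only the displacements inside the blocks, those of the particles by at most one.

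Let $\chi$ be a product of continuous cutoffs, equal to $0$ for $\ell_a\le1$ and to $1$ for $\ell_a\ge2$. We also regard $\chi$ as a function on the image of $\mathcal T$, extended by zero. With the particles drawn from $\mu_M$, and the $s_a$ independent and uniform, every bounded $\Phi$ satisfies

$$E[W\,\Phi\circ\mathcal T]=\frac{\hat Z}{\hat Z_M}E_\nu[\chi\Phi],\qquad W=\chi J\,e^{V_0-V\circ\mathcal T}.\tag{25}$$

Let $\mathcal E_B$ be the event that $|\delta_I|\le M^{1/4}$ for all bonds, and that $|\delta_I|\le B|I|^{1/4}$ for all arcs of span at most $r+2k$ that overlap a block. By (12) and the exponential tails, its probability is as close to one as we wish when $B$ is large. On $\mathcal E_B$, for large $K$,

$$W=\prod_aW_{K,a}\cdot\exp\big[O_{B,k}(K^{-1/2})+o(1)\big].\tag{26}$$

Here $W_{K,a}$ is a continuous function of $s_a$ and of finitely many spacings near $a$. Its form depends only on $K,k,t_a,\beta,r_*$.

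To verify (26), we go through the bonds in $V_0-V\circ\mathcal T$.

- Plain bonds that do not overlap a block contribute $O(M^2M^{-3}M^{1/2})=o(1)$, by (24).
- Each remaining bond of span $m>K$ contributes $O(\alpha_Im^{1/2})$. The $O(k)$ bonds of that span with an end in a block contribute a further $O(m^{-3/2})$ each. The total is $O(K^{-1/2})+o(1)$.
- In the finitely many other bonds we replace $d(g)$ by $g$, $f(g)$ by $1/g$, and $b_I$ by its limit. Together with $\chi J$, this defines $W_{K,a}$.

The function $W_{K,a}$ is bounded on $\mathcal E_B$. Indeed, where $\chi>0$, $\mathcal T$ changes lengths by a factor between $1$ and $2$. The only other singular factor is $g_I^{-2\beta t_a}$, from a covering bond of span $r$, and it is compensated by the two spokes into which that bond splits. Hence $W$ itself is bounded on $\mathcal E_B$.

To pass to the limit in (25) we need the bounds

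$$c\le\hat Z/\hat Z_M\le C,\qquad\|u_j-u_i\|_{L^2(\nu)}\le C(1+\sigma_m),\tag{27}$$

where $i$ and $j$ are any two points with $m$ particles between them. We first reduce all of (27) to its upper bound on $\hat Z$.

Define a log-concave density $\hat\mu$ as follows. Draw the particle displacements from $\mu_M$. Give the impurity between particles $i$ and $i+1$ the displacement $\frac12(u_i+u_{i+1})+\zeta_a$, where the $\zeta_a$ are independent with density $\omega\propto(1-16\zeta^2)_+^2$. The impurity then stays at least $g_i/2$ from both neighbours, so $\hat\mu$ is supported in the domain of $\nu$.

Fix $1<q<\min(2,1+2\beta)$. Under $\hat\mu$, a strain leaves the range of (24) with probability at most $Ce^{-c\sqrt{|I|}}$, or $Ce^{-c\sqrt M}$ for a plain bond. Outside that range, $|R_I'|$ is bounded by a constant plus multiples of two inverse spacings. The function $R_I$ itself has only logarithmic singularities and linear growth. So (11), (12), (24) and Hölder's inequality give

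$$\|R_I'\|_q\le C\alpha_I\lambda_{|I|},\qquad E|R_I|\le C\alpha_I\lambda_{|I|}^2,\qquad\sum_I\alpha_I\lambda_{|I|}^2\le C.$$

The relative entropy of $\hat\mu$ with respect to $\nu$ is therefore

$$0\le\mathcal D=E_{\hat\mu}\log(\hat\mu/\nu)=\log(\hat Z/\hat Z_M)+O(1).\tag{28}$$

This proves the lower bound in (27).

Suppose now that the upper bound holds, so that $\mathcal D\le C$. An event of $\hat\mu$-probability at least $\frac34$ then has $\nu$-probability at least $c$. Apply this to the event $|u_j-u_i|\le C(1+\sigma_m)$. Under $\nu$, the density of $u_j-u_i$ must somewhere exceed $c/(1+\sigma_m)$. By log-concavity its standard deviation is at most $C(1+\sigma_m)$, and Chebyshev's inequality bounds its mean. This is the second part of (27).

That second part in turn implies $\nu(\chi<1)\le C/k$. It also implies that $\{\chi>0\}\setminus\mathcal T\mathcal E_B$ has arbitrarily small $\nu$-probability when $B$ is large.

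For $r_*<\infty$ the upper bound now follows quickly. With one unit charge, the second part of (27) is just (12) for $\mu_{M+1}$. Taking $\Phi$ in (25) to be the indicator of $\mathcal T\mathcal E_B$ gives $\hat Z_N\le C\hat Z_M$. With two half charges, the product of wave functions in (3) is at most half the sum of their squares. Each square integrates to $Z_NEg_i=Z_N$. Hence $Z^{(n)}\le Z_N$, and (20) gives $\hat Z^{(n)}\le C\hat Z_M$.

For $r_*=\infty$ we use the transport argument of Otto and Villani and of Cordero-Erausquin [17]. Let $u'=\nabla\varphi(u)$, with $\varphi$ convex, be the Brenier map from $\hat\mu$ to $\nu$. It satisfies $\hat\mu(u)=\nu(u')\det\varphi''(u)$ almost everywhere [18]. We use $\log\det\varphi''\le\operatorname{tr}(\varphi''-1)$ and integrate by parts to obtain

$$E\log[\hat\mu(u)/\nu(u')]\le-E[\nabla\log\hat\mu(u)\cdot(u'-u)].$$

The integration by parts is valid as an inequality: the pointwise Laplacian of a convex function is at most its distributional Laplacian, $\nabla\varphi$ is bounded, and $\hat\mu$ is continuous and compactly supported with integrable gradient. Rearranging,

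$$\mathcal D+E\big[V(u')-V(u)-\nabla V(u)\cdot(u'-u)\big]\le E\big[\nabla\log(\nu/\hat\mu)(u)\cdot(u'-u)\big].\tag{29}$$

Let $g$ and $g'$ be the lengths of the bond $I$ in $u$ and $u'$. Put $h_I=E|g'-g|$ and $v_I=h_I/|I|$. Since $\kappa_L(g)\ge g^{-2}$, this bond contributes at least $w_I(g'-g)^2/[2g(g+g')]$ to the bracket on the left of (29). Log-concavity gives $\|g'\|_2\le C(|I|+h_I)$. By the Schwarz inequality, the mean contribution is at least $c\,w_Iv_I^2/(1+v_I)$.

On the right of (29) we use Hölder's inequality, with $q'$ conjugate to $q$. Log-concavity, applied separately to the two strains, gives $\|g'-g\|_{q'}\le C(h_I+\lambda_{|I|})$. The term from $\omega$ has the same form, since $\omega'/\omega$ has a finite second moment and $2\zeta_a$ is the difference of the two shortest spoke strains. So the right side is at most $C+C\sum\alpha_I\lambda_{|I|}h_I$.

A covering bond of span $r$ splits into two spokes, and by the triangle inequality its term is absorbed into theirs. Every other bond has $w_I\ge\beta$. Summing over these other bonds, we have

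$$\mathcal D+c_0\sum_I\frac{v_I^2}{1+v_I}\le C+\sum_I\gamma_Iv_I,\qquad\gamma_I=C\alpha_I\lambda_{|I|}|I|,\qquad\sum_I\gamma_I^2\le C.\tag{30}$$

If $\gamma_I\le c_0/4$, then $\gamma_Iv_I\le\frac{c_0}2v_I^2/(1+v_I)+\gamma_I^2/c_0$. Up to a constant, these terms are absorbed by half of the sum on the left.

The remaining bonds lie within a fixed number $k_0$ of particles of an impurity. Let $I_a$ be the arc formed by the $2k_0$ particles around impurity $a$. Let $h_*$ be the largest $\nu$-mean length of these arcs, attained at $I_{a_*}$. The remaining terms total at most $C_1(1+h_*)$.

On the other hand, for $2k_0<m<r$ at least $m-2k_0$ bonds of span $m$ contain $I_{a_*}$. Each has $h_I\ge h_*-m-1$, and hence $v_I^2/(1+v_I)\ge h_*/m-3$. Choose a fixed $k_1$ with

$$\frac{c_0}2\sum_{2k_0<m\le k_1}\frac{m-2k_0}m\ge C_1.$$

As $r>k_1$ eventually, the other half of the sum absorbs $C_1h_*$. Thus $\mathcal D\le C$, and (27) is proved.

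We can now establish (21). Applied to one impurity, (17) and (26) show that $W_{K,a}$ converges in $\Pi$-probability as $K\to\infty$. Call the limit $W_{t_a}$. The same two equations show that $W$ converges in law to a product of independent factors $W_{t_a}$, and is asymptotically independent of $X_n$.

The variables $W$ are uniformly integrable: they are bounded on $\mathcal E_B$, and $E[W;\mathcal E_B^c]$ is small by (25) and (27). Hence

$$(\hat Z/\hat Z_M)\,E_\nu\chi\to\prod_aEW_{t_a}.$$

Since $1-C/k\le E_\nu\chi\le1$, and $\hat Z/\hat Z_M$ does not depend on $k$, letting $k\to\infty$ gives (21) with $z(t)=\lim_kEW_t$.

Under $\mathcal T$, the difference $Y_n-n-\delta_{(0,n)}$ is bounded in probability. So the same argument with $\Phi=h((Y_n-n)/\sigma_n)$ gives the second condition in (15). The first condition follows from (27) and (13).

Combining (20) and (21), we find

$$\Omega_n\to n_0(r)>0\quad(r_*<\infty),\qquad\Omega_n=(A+o(1))\,\mathcal G(\bar n)\quad(r_*=\infty),\tag{31}$$

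where in each case the constant is $\Lambda z(\frac12)^2/z(1)$.

Now insert (31) in (19). By the Schwarz inequality, the terms with $|n-x|>x/2$ total at most the $\mu_N$-probability that the number of particles in $(x_0,x_0+x)$ differs from $x$ by more than $x/2$. By (12) this is at most $Ce^{-c\sqrt x}$, which is negligible since $\mathcal G(x)\ge x^{-\beta/2}$.

For the other terms, note that $|(\log\mathcal G)'(y)|\le\beta/2y$. So $\mathcal G(\bar n)/\mathcal G(x)$ is bounded, and tends to one when $|n-x|\le T\sigma$. Equation (16) then proves (4), the second part of (8), and (5) with the constant $A$.

It remains to evaluate $A$. Since it is the same for all sequences with $r\to\infty$, we may compute it at full range.

Let $Q$ be the weight of a crystal in which every pair of points interacts, with exponent $2\beta$ times the product of their charges. Write the charge distribution as a uniform background plus one neutral distribution without dipole moment in each cell. Two cells interact as the inverse fourth power of their distance. Replacing $\log d_L$ by the logarithm of the distance changes each such term by $O(L^{-4})$. Therefore

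$$\log Q=\beta L^2\log(L/2\pi)+M\epsilon+\sum_a\epsilon_{t_a}+o(1),\tag{32}$$

for constants $\epsilon$ and $\epsilon_t$, with $\epsilon_0=0$.

For $N=2r+1$, the weight $P^{(n)}$ differs from $Q$ only by lacking the factor $d_N(n+\frac12)^{\beta/2}$ between the impurities. Also $\xi f_N(r)\to0$. Comparison with (20) gives $\Lambda=\exp(2\epsilon_{1/2}-\epsilon_1)$.

Next take $M=2r+1$. Let $\mathcal M_t$ be the integral of the fully interacting weight with one fixed charge $t\in\{0,\frac12,1\}$, and let $Q_t$ be its crystal value. Note that $\mathcal M_0=Z_M$. For $t>0$ this weight differs from the truncated one by $r+1$ factors $d_L(g)^{2\beta t}$, each with $g=L/2+O(1)+\delta$. Each factor is $(L/\pi)^{2\beta t}$ times a number between $1-C(1+\delta^2)/L^2$ and $1$. By (27) and (21),

$$\frac{\mathcal M_t/Q_t}{\mathcal M_0/Q_0}\to z(t).$$

Rescale each ring to the unit circle. This multiplies $\mathcal M_t/Q_t$ by $(2\pi/L)^M$, and these factors cancel in the limit in $z(\frac12)^2/z(1)$. The first term of (32) becomes $\beta(M+t^2)\log(L/2\pi)$. The constants $\epsilon_t$ cancel against $\Lambda$, and we obtain

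$$A=\lim_{M\to\infty}\Big(\frac M{2\pi}\Big)^{\beta/2}\frac{\mathcal M_{1/2}^2}{\mathcal M_0\mathcal M_1}.\tag{33}$$

On the unit circle, Morris's integral [19] gives

$$\frac{\mathcal M_t}{\mathcal M_0}=\prod_{j=0}^{M-1}\frac{\Gamma(1+\beta j)\,\Gamma(1+\beta j+2\beta t)}{\Gamma(1+\beta j+\beta t)^2}.\tag{34}$$

At $t=1$ the product telescopes, and is asymptotic to $(\beta M)^\beta/\Gamma(1+\beta)$. At $t=\frac12$, the integral representation of $\log\Gamma$ shows that its logarithm is

$$\int_0^\infty\frac{(1-e^{-\beta Ms})\tanh(\beta s/4)}{s(e^s-1)}\,ds=\frac\beta4\log(\beta M)+\int_0^\infty\frac{ds}s\Big[\frac{\tanh(\beta s/4)}{e^s-1}-\frac\beta4e^{-s}\Big]+o(1).$$

Substitution in (33) yields $A=A_\beta$. This completes the proof of (a), (b) and (c).

We finally apply the Penrose–Onsager criterion [20]. The eigenvalues of the density matrix are $\int_0^N\rho(x)e^{2\pi ijx/N}dx$, and $|\rho^F|\le\rho\le1$. For fixed $r$, (4) shows that the eigenvalue with $j=0$ is $(n_0(r)+o(1))N$, while all the others are uniformly $o(N)$. If $r\to\infty$ with $N$, however slowly, (5) shows that the largest eigenvalue is $o(N)$. For fermions, every eigenvalue is at most $\int_0^N|\rho^F|$, which is $o(N)$ by (8).

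In summary, for every real $\beta>0$: (i) the bosonic ground state has ODLRO at every fixed range, which answers the question raised in [11]; (ii) the condensate fraction is asymptotic to $A_\beta(e/r)^{\beta/2}$, and it stays bounded away from zero as $N\to\infty$ exactly when the range stays bounded; (iii) the single formula (5) describes the crossover from the Sutherland power law to the condensate; and (iv) at no range is there diagonal long-range order, or ODLRO in the one-particle density matrix of fermions.
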